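\documentclass[aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{Velocity limit for steady quantum friction between moving bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Volokitin and Persson have given a relativistic formula for the
zero-temperature friction between two half-spaces sliding with an arbitrary
velocity $V$. We prove that for $V>V_c=c(n_1+n_2)/(1+n_1n_2)$, where $n_i$ are
the static refractive indices, the field is unstable and the formula diverges
at every separation, however strong the absorption. For two normal conductors
$V_c=0$, and for transparent media the Cherenkov friction is either zero or
infinite. The limit is sharp for identical dielectrics and for a conductor
facing a dielectric: below $V_c$ and at large enough separation the field is
stable, and the friction is finite and strictly positive.
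\end{abstract}
\maketitle

\section{Introduction}

Quantum fluctuations of the currents in a solid produce an electromagnetic
field which reaches beyond its surface. Between two bodies at rest this field
gives the Casimir-Lifshitz attraction \cite{Lifshitz}. When the bodies slide it
also carries momentum parallel to the surfaces, even at zero temperature. This
quantum friction was calculated by Pendry \cite{Pendry97} without retardation,
and by Volokitin and Persson (below VP) with retardation \cite{VP99} and later
for relativistic velocities \cite{VP08}. Philbin and Leonhardt \cite{PL}
disputed the effect. In Ref.~\cite{VP10} VP traced the disagreement to the
evanescent waves whose frequency has opposite signs in the two rest frames, and
concluded that the friction is given by their relativistic formula (see also
Ref.~\cite{Pendry10}).

For transparent media the friction is due to Cherenkov emission of photon
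pairs, and it vanishes below a threshold velocity \cite{Pendry98,Maghrebi}. In
Ref.~\cite{VP16} the relativistic formula was applied to two transparent
half-spaces, and a finite force was obtained from this threshold up to
ultrarelativistic velocities.

All these calculations presuppose that the field reaches a steady state, and it
is now known that this may fail. Silveirinha \cite{Silveirinha} showed that the
guided modes of lossless dielectric slabs become unstable above the Cherenkov
threshold, and that coupled surface plasmons can be unstable as well. Guo and
Jacob \cite{GuoJacob} and Volokitin \cite{Volokitin} found that surface
resonances make the friction diverge at small separations. The transition was
studied for Drude metals in Refs.~\cite{Brevik,Oue1,Oue2}. According to the
quasistatic analysis of Ref.~\cite{Oue1}, stability is recovered by a low
velocity, a wide gap or strong damping.

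Plasma physics suggests that waves which do not propagate along the velocity
need separate attention. Surface waves on a tangential velocity discontinuity
were considered in Ref.~\cite{Barsukov}, and growing oblique waves on a moving
plasma layer in Ref.~\cite{Sheinman}. Alves \textit{et al} \cite{Alves}
described a transverse instability of collisionless shear flows. They showed
that it survives a vacuum gap, and noted the connection with noncontact
friction.

In this paper we study the stability of the field for general causal, absorbing
permittivities, with retardation and polarization mixing treated exactly. We
show that the Cherenkov velocity, calculated from the static permittivities, is
an upper limit for steady friction. Neither absorption nor a wide gap can raise
this limit. We also prove that below it there is a regime in which the field is
stable and the friction of Ref.~\cite{VP10} is finite and nonzero.

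\section{Basic results}

Body \textbf{1} fills the region $z<0$ and has the rest frame $K$. Body
\textbf{2} fills $z>d$, moves along $x$ with velocity $V>0$, and has the rest
frame $K'$. We use Gaussian units and put $c=1$ in the derivations. Let
$\beta=V/c=\tanh\theta$ and $\gamma=\cosh\theta$. The fields are proportional to
$\exp(iq_xx+iq_yy-i\omega t)$ with real $\mathbf q\neq0$. In $K'$ the frequency
is $\omega'=\gamma(\omega-\beta q_x)$ and the wave vector is
$\mathbf q'=(\gamma(q_x-\beta\omega),q_y)$. With $(\omega_1,q_1)=(\omega,q)$,
$(\omega_2,q_2)=(\omega',q')$ and $\varepsilon_i=\varepsilon_i(\omega_i)$ we define
\[
\kappa^2=q^2-\omega^2=q'^2-\omega'^2,\qquad
\kappa_i=\sqrt{\kappa^2-(\varepsilon_i-1)\omega_i^2},\qquad
\zeta_i=\kappa_i/\varepsilon_i ,
\]
\[
R_{is}=\frac{\kappa-\kappa_i}{\kappa+\kappa_i},\qquad
R_{ip}=\frac{\kappa-\zeta_i}{\kappa+\zeta_i},\qquad
\xi=e^{-2\kappa d},\qquad b=\gamma\beta q_y,\qquad
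S^2=\frac{b^2\kappa^2}{q^2q'^2}.
\]
The frictional stress at zero temperature, Eq.~(3) of Ref.~\cite{VP10}, is
\begin{equation}
F=\frac{\hbar}{\pi^3}\int_0^\infty dq_y\int_0^\infty dq_x
\int_0^{q_xV}d\omega\;q_x\Gamma ,\qquad
\Gamma=\frac{\xi\,\mathcal N}{|\Delta|^2},
\label{F}
\end{equation}
where
\[
\mathcal N=(1+S^2)\,\im R_{1p}\,|\im R_{2p}|\,|D_{ss}|^2
+S^2\,\im R_{1p}\,|\im R_{2s}|\,|D_{sp}|^2+(p\leftrightarrow s),
\]
\begin{equation}
\Delta=(1+S^2)D_{ss}D_{pp}-S^2D_{sp}D_{ps}
=D_{ss}D_{pp}-S^2\xi\,(R_{1p}+R_{1s})(R_{2p}+R_{2s}).
\label{Delta}
\end{equation}
Here $D_{ss}=1-\xi R_{1s}R_{2s}$ and $D_{sp}=1+\xi R_{1s}R_{2p}$, and $D_{pp}$,
$D_{ps}$ follow by $p\leftrightarrow s$. We have divided the $\Delta$ of VP by
$q^2q'^2/\gamma^2$, using the identity
\begin{equation}
a^2-b^2\kappa^2=q^2q'^2,\qquad a=\gamma(q^2-\beta\omega q_x).
\label{ab}
\end{equation}
We take Eq.~\eqref{F} from Refs.~\cite{VP08,VP10}. The region
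$0\le\omega\le\beta q_x$ of the anomalous Doppler effect will be called the
window.

The media are local, isotropic and nonmagnetic. We assume that each
$\varepsilon(\omega)$ is analytic for $\im\omega>0$ and, except at $\omega=0$,
continuous up to the real axis and continuously differentiable on it. For
$\im\omega\ge0$, $\omega\ne0$, it satisfies
\[
\varepsilon(-\omega^*)=\varepsilon^*(\omega),\qquad
\im[\omega(\varepsilon-1)]>0,\qquad
\varepsilon\to1\quad(|\omega|\to\infty).
\]
As $\omega\to0$ either $\varepsilon\to n^2>1$ (a dielectric), or
$\varepsilon=4\pi i\sigma/\omega+O(1)$ with $\sigma>0$ (a conductor, for which
we put $n=\infty$). Any finite sum of Drude, Debye and damped Lorentz terms has
these properties. Let $\tanh\theta_i=1/n_i$ and
\begin{equation}
V_c=c\tanh(\theta_1+\theta_2)=c\,\frac{n_1+n_2}{1+n_1n_2}.
\label{Vc}
\end{equation}
Thus $V_c=c/n$ for a conductor facing a dielectric, and $V_c=0$ for two
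conductors. By a mode we mean a source-free solution of Maxwell's equations
which decays into both bodies. It is growing if $\im\omega>0$, and the field is
called stable if there is no mode with $\im\omega\ge0$. We shall prove the
following statements.

\medskip
\noindent\textbf{(A)} \textit{If $V>V_c$, then for any two media and every
$d>0$ there are growing modes, and $F=+\infty$.}

\medskip
\noindent\textbf{(B)} \textit{Consider one of the following cases: (i) two
identical dielectrics, with $\im\varepsilon$ nondecreasing at small $\omega>0$,
and $V<V_c$; (ii) a conductor and a dielectric, and $V<V_c$; (iii) any two
dielectrics, and $V<c/\max(n_1,n_2)$. Then there are constants $d_0$ and $C$,
depending on $V$ and on the media, such that for all $d>d_0$ the field is stable
and $0<F\le C/d^4$.}

\medskip
\noindent\textbf{(C)} \textit{For two conductors there is a growing mode for
every wave vector with $q_x=0$ and $0<|q_y|<d^{-1}\ln\gamma$. For fixed $d$ and
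$V\to0$, the supremum of $q$ over all modes with $\im\omega\ge0$ is}
\begin{equation}
q_{\max}=\frac{V^2}{2c^2d}\left[1+O\big(\sqrt{V/c}\big)\right].
\label{qmax}
\end{equation}

\noindent\textbf{(D)} \textit{Statement (A) also holds for transparent media
with constant $\varepsilon_i=n_i^2$.}

\medskip
\textit{The dispersion equation.} We first fix the branch of $\kappa_i$. The
geometric mean $m(\omega)=\omega\sqrt\varepsilon$ of $\omega$ and
$\omega\varepsilon$ maps the upper half-plane into itself, and $m/\omega\to1$ at
infinity. Its Nevanlinna representation therefore gives $\im m\ge\im\omega$.
Suppose that $\kappa_2^2=-t^2$ with real $t$ and $\im\omega>0$. Then
$m^2(\omega')=q_x'^2+q_y^2+t^2$. Since $|\im\sqrt{w^2+r^2}|\le|\im w|$ for real
$r$, we get $\im m(\omega')\le|\im q_x'|=\beta\,\im\omega'$, a contradiction.
Body \textbf{1} corresponds to $\beta=0$. For real $\omega_i\neq0$ we have
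$\im\kappa_i^2\ne0$, and for $\omega_i=0$ we have $\kappa_i^2=q_i^2>0$. Hence the
root with $\re\kappa_i>0$ is analytic for $\im\omega>0$ and continuous for
$\im\omega\ge0$. The same regularity holds for $1/\varepsilon_i$. From
$1/\zeta_i=(q_i^2/\kappa_i-\kappa_i)/\omega_i^2$ we also find
\begin{equation}
\im\kappa_i<0,\qquad \im\zeta_i<0\qquad\text{for }\omega_i>0,
\label{signs}
\end{equation}
with the opposite signs for $\omega_i<0$.

In the gap the field is determined by $E_z$ and $B_z$, which obey
$\ddot u=\kappa^2u$ (a dot denotes $\partial_z$). The boundary conditions,
written in the respective rest frames, are
\begin{equation}
\dot E_z=\zeta_1E_z,\quad \dot B_z=\kappa_1B_z\quad(z=0);\qquad
\dot E_z'=-\zeta_2E_z',\quad \dot B_z'=-\kappa_2B_z'\quad(z=d).
\label{bc}
\end{equation}
Maxwell's equations give $q^2E_y=iq_y\dot E_z+\omega q_xB_z$ and
$q^2B_y=iq_y\dot B_z-\omega q_xE_z$. The Lorentz transformation
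$E_z'=\gamma(E_z+\beta B_y)$, $B_z'=\gamma(B_z-\beta E_y)$ thus becomes
\begin{equation}
q^2E_z'=aE_z+ib\dot B_z,\qquad q^2B_z'=aB_z-ib\dot E_z .
\label{boost}
\end{equation}
The conditions at $z=0$ are solved by $E_z=A_pf$ and $B_z=A_sg$, where
$f=\cosh\kappa z+\zeta_1\kappa^{-1}\sinh\kappa z$ and
$g=\cosh\kappa z+\kappa_1\kappa^{-1}\sinh\kappa z$. The conditions at $z=d$ form
a linear system for $A_p$, $A_s$ with the determinant
\[
a^2PQ-b^2(\kappa^2g+\zeta_2\dot g)(\kappa^2f+\kappa_2\dot f)
=(a^2-b^2\kappa^2)PQ-b^2(\kappa^2-\zeta_2\kappa_2)(\kappa^2fg-\dot f\dot g),
\]
where $P=\dot f+\zeta_2f$ and $Q=\dot g+\kappa_2g$ at $z=d$. The last factor is
independent of $z$ and equals $\kappa^2-\zeta_1\kappa_1$. Moreover
$\kappa^2-\zeta_i\kappa_i=(1-1/\varepsilon_i)q_i^2$. The determinant is
therefore $q^2q'^2G$, with
\begin{equation}
G=PQ-W,\qquad
W=\gamma^2\beta^2q_y^2\Big(1-\frac1{\varepsilon_1}\Big)
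\Big(1-\frac1{\varepsilon_2}\Big),
\label{G}
\end{equation}
\[
P=(\zeta_1+\zeta_2)\cosh\kappa d
+(\kappa^2+\zeta_1\zeta_2)\frac{\sinh\kappa d}{\kappa},\qquad
Q=(\kappa_1+\kappa_2)\cosh\kappa d
+(\kappa^2+\kappa_1\kappa_2)\frac{\sinh\kappa d}{\kappa}.
\]
The factor $q'^2$ is spurious. Indeed, continuity of the tangential fields at
$z=d$ is equivalent to the vanishing of the vector
\[
i\omega'\varepsilon_2\kappa_2(E_x',E_y')-(q_y,-q_x')\,(\mathbf q'\cdot\mathbf B')
+\kappa_2^2(B_y',-B_x').
\]
Its scalar and vector products with $\mathbf q'$ are
$-\omega'\varepsilon_2\kappa_2(\dot E_z'+\zeta_2E_z')$ and
$i\varepsilon_2\omega'^2(\dot B_z'+\kappa_2B_z')$, and taking these products
multiplies the determinant by $q'^2$. Thus the modes are the zeros of $G$.
Inserting the reflection amplitudes in Eq.~\eqref{Delta} we obtain
\begin{equation}
\Delta=\frac{4\kappa^2\xi\,G}
{(\kappa+\zeta_1)(\kappa+\zeta_2)(\kappa+\kappa_1)(\kappa+\kappa_2)} .
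\label{DG}
\end{equation}
The function $G$ is even in $\kappa$ and in $q_y$, and
$G(-\omega^*,-\mathbf q)=G^*(\omega,\mathbf q)$. It is enough to consider
$q_x,q_y\ge0$.

\medskip
\textit{Real zeros lie inside the window.} Suppose that $G=0$ at a real
frequency with $\omega\omega'\ge0$. For the corresponding solution of
Eq.~\eqref{bc} the quantity $J=\im(E_z^*\dot E_z+B_z^*\dot B_z)$ is independent
of $z$, and so is its analog $J'$ in $K'$. Equations \eqref{ab} and
\eqref{boost} give $q^2J'=q'^2J$. For $q_y\ne0$ this shows that $J'$ is a
positive multiple of $J$, and the transformation \eqref{boost} is invertible.
For $q_y=0$ we have $G=PQ$, and we may take $E_z'=E_z$, $B_z'=B_z$ instead. On
the other hand,
\[
J=\big[\im\zeta_1|E_z|^2+\im\kappa_1|B_z|^2\big]_{z=0},\qquad
J'=-\big[\im\zeta_2|E_z'|^2+\im\kappa_2|B_z'|^2\big]_{z=d}.
\]
By Eq.~\eqref{signs}, $JJ'\le0$, so $J=J'=0$. If one of the frequencies is
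nonzero, the field and its derivative vanish on the corresponding surface, and
the solution is trivial. If $\omega=\omega'=0$, then $Vq_x=0$. For $V=0$ we have
$G=PQ>0$, and for $q_x=0$ the point belongs to the window. Hence all real zeros
lie in the window, and for $q_x>0$ they lie in its interior.

\medskip
\textit{Short waves are stable.} In the window we can write
\begin{equation}
q_x=p\cosh\eta_1,\qquad \omega=p\sinh\eta_1,\qquad \omega'=-p\sinh\eta_2,\qquad
\kappa^2=p^2+q_y^2,
\label{rap}
\end{equation}
with $p,\eta_i\ge0$ and $\eta_1+\eta_2=\theta$. Here $q/\gamma\le\kappa\le q$,
$v_i=|\omega_i|/\kappa\le\gamma\beta$, $S^2\le\gamma^2\beta^2$ and $|R_{is}|\le1$.
The amplitudes $R_{ip}$ are bounded too, because
$\zeta_i/\kappa=[1-(\varepsilon_i-1)v_i^2]^{1/2}/\varepsilon_i$ stays away from
$-1$. Indeed, this ratio tends to $1$ as $|\omega_i|\to\infty$, its limit points
as $\omega_i\to0$ have nonnegative real part, and on the remaining compact set
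of $(\omega_i,v_i)$ it is continuous and not real. It follows that $\mathcal N$
is bounded, and that there is a constant $\Lambda$, independent of $d$, such that
\begin{equation}
|\Delta-1|\le\tfrac12,\qquad \Gamma\le Ce^{-2qd/\gamma}\qquad\text{for }qd\ge\Lambda .
\label{short}
\end{equation}
The same $\Lambda$ serves for all smaller velocities. Here and below $C$ denotes
various positive constants.

Let $Z(\mathbf q,V)$ be the number of zeros of $G$ with $\im\omega>0$. As
$|\omega|\to\infty$ in the closed upper half-plane, with $\re\kappa\ge0$, we have
$\kappa_i/\kappa\to1$ and $G/(4\kappa^2e^{2\kappa d})\to1$, locally uniformly in
$\mathbf q$ and $V$. By the argument principle, $Z$ is constant along any path in
$(\mathbf q,V)$ on which $G$ has no real zero.

For bodies at rest $Z=0$. A zero of $P$ would give a function $u\ne0$ with
\[
\int_0^d\big(|\dot u|^2+\kappa^2|u|^2\big)dz+\zeta_1|u(0)|^2+\zeta_2|u(d)|^2=0,
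\]
and a zero of $Q$ the same relation with $\kappa_i$ in place of $\zeta_i$. This is
impossible, since $1/\omega$, $\kappa^2/\omega$, $\kappa_i/\omega$ and
$\zeta_i/\omega$ all lie in the lower half-plane. For the last two this is clear
on the imaginary axis. They never become real, because their squares
$\omega^{-1}(q^2/\omega-\varepsilon_i\omega)$ and
$(\varepsilon_i\omega)^{-1}[q^2/(\varepsilon_i\omega)-\omega]$ are products of two
numbers from the lower half-plane. Raising the velocity from $0$ to $V$ and using
Eq.~\eqref{short}, we conclude that $Z=0$ for $qd\ge\Lambda$.

\medskip
\textit{A growing mode makes the friction infinite.} In the interior of the
window $\im R_{1p},\im R_{1s}>0$ and $\im R_{2p},\im R_{2s}<0$ by
Eq.~\eqref{signs}. Hence $D_{sp}-D_{ss}=\xi R_{1s}(R_{2p}+R_{2s})\ne0$, and
\begin{equation}
\mathcal N>0\qquad\text{for }0<\omega<\beta q_x,\quad q_y\ne0 .
\label{pos}
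\end{equation}
The set of $\mathbf q$ with $Z>0$ is open by Hurwitz's theorem. If it is not
empty, it contains a segment on which $q_x=q_x^0>0$ and $q_y$ runs over an
interval of positive values. Fix such a $q_y$ and increase $q_x$. Since $Z=0$ for
large $q_x$, the function $G$ has a real zero at some point
$(\bar\omega,\bar q_x)$ with $\bar q_x\ge q_x^0$. This point is in the interior of
the window, where $\Delta$ is continuously differentiable. Near it
\[
\Gamma\ge\frac{C}{(\omega-\bar\omega)^2+(q_x-\bar q_x)^2}.
\]
The integral over $\omega$ and $q_x$ in Eq.~\eqref{F} thus diverges for every
$q_y$ in an interval. As $\Gamma\ge0$, we get $F=+\infty$.

\medskip
\textit{Proof of (A).} It remains to find one growing mode. We begin with two
dielectrics. For $\lambda\to0$, at fixed $d$ and locally uniformly in
$\im\omega>0$,
\begin{equation}
\lambda^{-2}G(\lambda\omega,\lambda\mathbf q)\to
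G_0=(\zeta_1+\zeta_2)(\kappa_1+\kappa_2)-W,
\label{G0}
\end{equation}
where on the right $\varepsilon_i=n_i^2$. Both the gap and the absorption have
dropped out. Choose
\begin{equation}
q=\cosh\theta_1,\qquad
q_x=\frac{\cosh\theta\sinh\theta_1+\sinh\theta_2}{\sinh\theta},\qquad
\omega_0=\sinh\theta_1 .
\label{corner}
\end{equation}
The inequality $q_x<q$ is equivalent to $\sinh(\theta-\theta_1)>\sinh\theta_2$,
that is, to $V>V_c$. Therefore $q_y>0$ and $W>0$. At $\omega=\omega_0$ we have
$\kappa=1$ and $\omega'=-\sinh\theta_2$. Since $(n_i^2-1)\sinh^2\theta_i=1$, both
$\kappa_1$ and $\kappa_2$ vanish there: the wave is grazing in both media.

Each $\kappa_i^2$ is a concave quadratic polynomial in $\omega$. The point
$\omega_0$ is the larger root of $\kappa_1^2$. It is the smaller root of
$\kappa_2^2$, which is positive at $\omega=\beta q_x>\omega_0$. On the real axis,
approached from above, $\kappa_i$ is positive between its roots, and has the
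argument $-\pi/2$ to the right and $+\pi/2$ to the left of them. Thus
$\zeta_1+\zeta_2$ and $\kappa_1+\kappa_2$ have arguments in $(0,\pi/2]$ for
$\omega<\omega_0$ and in $[-\pi/2,0)$ for $\omega>\omega_0$. In the upper
half-plane their real parts are positive, so that
\[
\Psi(\omega)=\ln(\zeta_1+\zeta_2)+\ln(\kappa_1+\kappa_2)-\ln W
\]
is analytic there. Follow the real axis from left to right, pass above $\omega_0$
on a small semicircle, and return on a large semicircle. On the four parts of
this contour we have in turn $\im\Psi>0$, $\re\Psi<0$, $\im\Psi<0$ and
$\re\Psi>0$. Hence $\Psi$ winds once around the origin, and $G_0$ has a zero with
$\im\omega>0$. By Hurwitz's theorem so has $G(\,\cdot\,,\lambda\mathbf q)$ for all
small $\lambda$.

Next let body \textbf{1} be a conductor and body \textbf{2} a dielectric. Then
$V>V_c$ means that $\mu=(n_2^2-1)\gamma^2\beta^2>1$. For $q=1$ and $\mu q_x^2<1$
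put $k_2=(1-\mu q_x^2)^{1/2}$. Locally uniformly in $\re s>0$,
\begin{equation}
n_2^2\lambda^{-2}G(i\lambda^2s,\lambda\mathbf q)\to
k_2\big(\sqrt{1+4\pi\sigma_1s}+k_2\big)-\mu q_y^2 .
\label{cd}
\end{equation}
As $q_x^2\to1/\mu$ we have $k_2\to0$ and $\mu q_y^2\to\mu-1>0$. For small $k_2>0$
the right side is therefore negative at $s=0$ and positive at large $s$. It has
a zero with $s>0$, and Hurwitz's theorem applies again. If the conductor is body
\textbf{2}, the choice $\omega'=i\lambda^2s$ gives the same limit with
$1\leftrightarrow2$ and with $\mathbf q$ replaced by $(q_x/\gamma,q_y)$.

Finally, for two conductors take $q_x=0$ and $\omega=is$. Then $G$ is real, and it
is positive at large $s$. At $s=0$ we have $\zeta_i=0$ and $\kappa_i=q$, so that
\begin{equation}
G=q^2\big(e^{2qd}-\gamma^2\big).
\label{cc}
\end{equation}
This is negative for $qd<\ln\gamma$, and $G$ then vanishes at some $s>0$. This
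proves (A) and the first part of (C).

\medskip
\textit{Proof of (B).} We claim that there is a $q_0>0$ such that, in the part of
the window with $q<q_0$, $\Delta\neq0$ and $\Gamma$ is bounded, uniformly in $d$.
This implies (B) with $d_0=\Lambda/q_0$. Indeed, for $d>d_0$ the claim and
Eq.~\eqref{short} exclude real zeros for all $\mathbf q$. Then $Z$ is independent
of $\mathbf q$, and so equals zero. Also $\Gamma\le Ce^{-2qd/\gamma}$ in the whole
window, which gives $F\le C/d^4$. Equation \eqref{pos} gives $F>0$.

If the claim is false, there is a sequence of points $(\omega,\mathbf q,d)$ with
$q\to0$ on which $\Delta=0$ or $\Gamma\to\infty$. In either case $\Delta\to0$, and
hence $qd<\Lambda$. We measure frequencies and wave numbers in units of $q$, and
$d$ in units of $1/q$, and pass to a subsequence on which the rescaled $\omega$,
$\mathbf q$ and $d$ converge. For a dielectric $\varepsilon_i\to n_i^2$, and by
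Eq.~\eqref{rap} the limit of $\kappa_i^2$ is
\begin{equation}
\kappa_i^2=q_y^2+p^2\Big(1-\frac{\sinh^2\eta_i}{\sinh^2\theta_i}\Big).
\label{ki}
\end{equation}
If $\eta_i<\theta_i$, then $\kappa_i>0$ and $\kappa_i\ge q_y$. Since
$\theta<\theta_1+\theta_2$, this holds for at least one body, which must be a
dielectric. The argument is symmetric in the two bodies, so let it be body
\textbf{2}.

In case (ii) we have $\zeta_1\to0$, and $P$ has a limit not less than
$\kappa_2/n_2^2>0$. The function $Q$ is linear in $\kappa_1$, with coefficients
which have positive limits. If $|\kappa_1|\to\infty$, Eq.~\eqref{DG} gives a
nonzero limit for $\Delta$. We may therefore assume that $\kappa_1$ converges, and
then $PQ=W$ in the limit. This makes $\kappa_1$ real, and hence nonnegative. But
now $\mu<1$, so $n_2^2PQ\ge\kappa_2^2>\mu q_y^2=n_2^2W$, a contradiction.

For two dielectrics the limit again satisfies $PQ=W$. Both $P$ and $Q$ are linear
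in $\kappa_1$ with positive coefficients, so their product is not real if
$\kappa_1^2<0$. Thus $\kappa_1\ge0$, $W=PQ>0$ and $q_y>0$. If
$\eta_1\le\theta_1$ or $p=0$, then $\kappa_1\ge q_y$ as well, and
\[
n_1^2n_2^2PQ\ge2(n_1^2+n_2^2)q_y^2\ge(n_1+n_2)^2q_y^2
=(n_1^2-1)(n_2^2-1)\sinh^2(\theta_1+\theta_2)\,q_y^2>n_1^2n_2^2W .
\]
This contradiction settles case (iii), in which $\eta_1\le\theta<\theta_1$.

There remains case (i) with $p>0$ and $\eta_1>\theta_1=\theta_2>\eta_2$. In the
limit $\omega_1>|\omega_2|$ and $0\le\kappa_1<\kappa_2$. The lossless problem can
have guided waves here, and we must show that the absorption in body \textbf{1}
exceeds the amplification in body \textbf{2}. Regard $L=\ln(PQ/W)$, which tends
to zero, as a function of $\varepsilon_1,\varepsilon_2,\kappa_1,\kappa_2$. It is
analytic near the limit point and real for real arguments. Hence $\im L$ is a
linear combination of the imaginary parts of the arguments, with coefficients
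which tend to the partial derivatives. Using the exact relation
$\im\kappa_i=-\omega_i^2\,\im\varepsilon_i/(2\re\kappa_i)$, we find
\begin{equation}
-\im L=I_1\im\varepsilon_1-I_2|\im\varepsilon_2|,\qquad
I_i=\left[\frac1{n^2(n^2-1)}+\frac{\kappa_iP_i}{n^4}
+\frac{\omega_i^2}{2\re\kappa_i}\Big(\frac{P_i}{n^2}+Q_i\Big)\right][1+o(1)] .
\label{I}
\end{equation}
Here $P_i=\partial\ln P/\partial\zeta_i$ and $Q_i=\partial\ln Q/\partial\kappa_i$,
and all quantities in the first bracket except $\re\kappa_i$ are taken at the
limit point. If $\kappa_1\to0$, then $I_1\to\infty$ while $I_2$ stays bounded.
Otherwise we use the explicit form of $P$ and $Q$, which gives $P_1\ge P_2>0$,
$Q_1\ge Q_2>0$ and
\[
\kappa_2P_2-\kappa_1P_1=(\kappa_2-\kappa_1)\frac{\cosh\kappa d}{P}
\le(\kappa_2-\kappa_1)P_1
=\frac{(n^2-1)(\omega_1^2-\omega_2^2)}{\kappa_1+\kappa_2}P_1 .
\]
It follows that
\[
\lim(I_1-I_2)\ge\frac{(\omega_1^2-\omega_2^2)P_1}{n^4}
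\left[\frac{n^2}{2\kappa_1}-\frac{n^2-1}{\kappa_1+\kappa_2}\right]>0 .
\]
In both cases $\lim I_2/I_1<1$. The monotonicity of $\im\varepsilon$ gives
$|\im\varepsilon_2|\le\im\varepsilon_1$ far enough along the sequence. Put
$\delta=\im\varepsilon_1+|\im\kappa_1|>0$. Equation \eqref{I} gives
$|L|\ge\delta/C$, and since $G=W(e^L-1)$, also $|\Delta|\ge\delta/C$. The
imaginary parts of all four reflection amplitudes are $O(\delta)$, so
$\mathcal N\le C\delta^2$. Thus $\Delta\ne0$ and $\Gamma$ is bounded along the
sequence, contrary to its choice. This proves (B).

\medskip
\textit{Proof of Eq.~\eqref{qmax}.} We already know that
$q_{\max}\ge d^{-1}\ln\gamma\ge\beta^2/2d$. Let $\beta$ be small, take $\Lambda$
for the velocity $c/2$, and consider a real zero of $G$ with
$\beta^2/2\le qd\le\Lambda$. On the whole real axis
$\varepsilon_i=4\pi i\sigma_i/\omega_i+O(1)$ and $|1/\varepsilon_i|\le C|\omega_i|$.
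Since $|\omega_i|\le\gamma\beta\kappa$, we have
$\re\kappa_i\ge(\re\kappa_i^2)^{1/2}\ge\kappa(1-C\beta^2)$. The imaginary parts of
$\kappa_1$ and $\kappa_2$ have opposite signs, so
$\re(\kappa_1\kappa_2)\ge\re\kappa_1\,\re\kappa_2$ and
\[
\re Q\ge2\kappa e^{\kappa d}(1-C\beta^2).
\]
Further, $|\zeta_i|\le C\beta q\,(q+\sqrt{\beta q})\le C\beta^{1/2}q^2$, so that
$P=\kappa\sinh\kappa d\,[1+O(\beta^{1/2})]$. The equation $PQ=W$ then requires
\[
2q^3d\,(1-C\beta^{1/2})\le|PQ|=|W|\le\beta^2q^2(1+C\beta),
\]
that is, $q\le(\beta^2/2d)(1+C\beta^{1/2})$. This bound increases with $\beta$.
For larger $q$ there is thus no real zero at any velocity up to $V$, and $Z=0$.
This completes the proof of (C).

The growth rate follows in the same way as Eq.~\eqref{cd}. For $q_x=0$,
$q_y=\beta^2k$, $\omega=i\beta^4s$ and equal conductivities,
$\beta^{-6}G\to k^2[2d(k^2+4\pi\sigma s)^{1/2}-1]$. Hence, for $V\to0$ at fixed
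$q/q_{\max}<1$,
\begin{equation}
\im\omega\simeq\frac{c^2}{4\pi\sigma}\big(q_{\max}^2-q^2\big).
\label{rate}
\end{equation}

\textit{Proof of (D).} The construction of a growing mode from Eq.~\eqref{G0}
applies unchanged. The divergence needs a separate argument, since there is no
absorption, and we give the real zeros explicitly. For small $t_1,t_2>0$ let
$\omega=\kappa\sinh\theta_1(1+t_1^2)^{1/2}$ and
$\omega'=-\kappa\sinh\theta_2(1+t_2^2)^{1/2}$. This defines a ray in the space
$(\omega,q_x,q_y)$, parametrized by $\kappa>0$ and close to the direction
\eqref{corner}. On it $S\neq0$ is constant, $\kappa_1=-i\kappa t_1$ and
$\kappa_2=i\kappa t_2$. Put $\varphi_i=\arctan t_i+\arctan(t_i/n_i^2)$ and
$\psi_i=\arctan t_i-\arctan(t_i/n_i^2)$. Then
\[
R_{1s}=e^{i(\varphi_1+\psi_1)},\quad R_{1p}=e^{i(\varphi_1-\psi_1)},\quad
R_{2s}=e^{-i(\varphi_2+\psi_2)},\quad R_{2p}=e^{-i(\varphi_2-\psi_2)}.
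\]
For each small $t_1$ there is a unique $t_2$ with $\varphi_2=\varphi_1$. With this
choice Eq.~\eqref{Delta} becomes
\begin{equation}
\Delta=2\xi\,(\cosh2\kappa d-h),\qquad
h=\cos(\psi_1-\psi_2)+2S^2\cos\psi_1\cos\psi_2 .
\label{h}
\end{equation}
As $t_1\to0$, $h\to1+2S^2>1$, so $\Delta$ vanishes at one point of the ray. When
$t_1$ varies these points trace a curve, near which $\Delta$ is smooth and
$\mathcal N>0$, as in Eq.~\eqref{pos}. One of the coordinates $\omega,q_x,q_y$
takes an interval of values on the curve. For each of these values the integral
of $\Gamma$ over the other two coordinates diverges as before, and $F=+\infty$.

\section{Discussion and comparison with earlier results}

Statement (B) confirms the conclusion of VP \cite{VP10} against that of Philbin
and Leonhardt \cite{PL}. It also supplies two facts which that conclusion needs,
the stability of the field and the convergence of the integral. Statement (A)
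shows that Eq.~\eqref{F} cannot be used for an arbitrary velocity. For identical
dielectrics, and for a conductor facing a dielectric, the two statements match:
a separation with steady friction exists for every $V<V_c$ and for no $V>V_c$.
The value $F=+\infty$ means that the linear theory has no steady state. It does
not mean that the force is infinite at a finite time.

For transparent media $\mathcal N$ vanishes below $V_c$ \cite{Pendry98,VP16}. By
(D), the exact formula therefore never gives a finite nonzero Cherenkov friction
between half-spaces. This corrects the result of Ref.~\cite{VP16}. The analytical
estimates in that work neglect either multiple reflections, on the ground that
$|R|\le1$, or polarization mixing. Equation \eqref{h} shows that the zeros of
$\Delta$ come from the two effects together. For evanescent waves the boost mixes
the polarizations with the weights $1+S^2$ and $-S^2$, and a round trip can
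amplify a wave although $|R|=1$ on both surfaces. Close to threshold $S$ is
small, and the zeros \eqref{h} lie at $\kappa d\approx S\ll1$, where they are
easily missed. The scalar model of Ref.~\cite{Maghrebi} has no such mixing.

The mechanism also differs from those of
Refs.~\cite{Silveirinha,GuoJacob,Volokitin,Brevik,Oue1,Oue2}. There each body
supports a guided wave or a surface resonance, and the coupling has to overcome
its damping. The modes found here need no resonance of the separate bodies. Their
wavelength can be made as long as required, which is why neither the gap nor the
absorption removes them. The limit \eqref{G0} describes a tangential velocity
discontinuity, the subject of Ref.~\cite{Barsukov}, and we claim no priority for
this limiting problem itself.

For conductors Eq.~\eqref{cc} has a simple meaning. Consider stripes of surface
charge parallel to the velocity. Their electric field is larger by $\gamma$ in
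the frame of the other body, which screens it completely. The field of the
induced charge gains a second factor $\gamma$ in the original frame. The
accompanying static magnetic field is not screened by a normal conductor, so the
round-trip gain is $\gamma^2e^{-2qd}$. This is a resistive counterpart of the
transverse instability of Alves \textit{et al} \cite{Alves}. As a check, for
$d=0$, $q_x=0$, $\varepsilon=1-\omega_p^2/\omega^2$ and small $\beta$,
Eq.~\eqref{G} gives $\im\omega=\frac12\beta q\omega_p/(q^2+\omega_p^2)^{1/2}$. This
agrees with their growth rate for flows with velocities $\pm V/2$.

Thus the stable region found for Drude metals in Refs.~\cite{Oue1,Oue2} is absent
for infinite half-spaces when $c$ is finite. Equation \eqref{qmax} shows how the
two results are reconciled. At small velocity only wavelengths greater than about
$4\pi d\,c^2/V^2$ are unstable. For $d=10$~nm and $V=10^5$~m/s this length is about
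1~m. We therefore expect the nonrelativistic calculations to remain adequate for
slow samples of laboratory size, although finite bodies are not treated here. At
$V=0.1c$ and the same gap, Eq.~\eqref{cc} gives growth for all transverse
wavelengths above 13~$\mu$m.

Some questions remain open. For two different dielectrics with
$c/\max(n_1,n_2)<V<V_c$, a balance of the type \eqref{I} involves the ratio of
their low-frequency losses, and we have not determined the threshold in this
range. The proof of (B) gives no explicit value of $d_0$, and the point $V=V_c$ is
not covered. Superconductors and spatially dispersive media lie outside our
assumptions. Above $V_c$ a calculation of the force must take account of the
finite size of the bodies, the finite duration of the motion, or nonlinear
saturation.

\end{document}
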